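\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Herglotz--Martin representation for the $p$-Laplacian with a short-range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge2$, $1<p<\infty$ and $\kappa=p(p-1)/2$. Let $V\in L^\infty(\R^d)$ tend to $1$ at an integrable rate, and consider the equation
$$-\nabla\cdot(|\nabla u|^{p-2}\nabla u)+(p-1)Vu^{p-1}=0\quad\text{in }\R^d.$$
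We determine all its positive solutions. If the energy functional is subcritical, then for every positive solution $u$ the function $u^\kappa$ has a trace $\mu$ on the sphere at infinity, and every nonzero finite positive measure is the trace of exactly one solution. This correspondence is an order preserving homeomorphism, and $u^\kappa$ is comparable to $\int e^{\kappa x\cdot\eta}\dd\mu(\eta)$ with constants independent of $u$. It follows that the Dirichlet problem at infinity is uniquely solvable, that the Martin boundary is a sphere of minimal solutions, and that a superposition principle holds although the equation is nonlinear.
\end{abstract}

\section{Introduction}

The positive solutions of a linear elliptic equation are represented by measures on its Martin boundary. In the model case $\Delta u=u$ in $\R^d$ this boundary is a sphere \cite{CL,K}, and the picture persists under small perturbations of the potential \cite{M,P}. For the $p$-Laplacian with a potential, criticality theory decides whether a positive solution exists and whether a positive supersolution is unique \cite{PT}. Solutions with a single singular point have also been studied, see \cite{FP,LN}. These results leave open the representation problem, that is, the description of \emph{all} positive solutions of a subcritical equation. The linear proofs rest on superposition, and already the Fatou theorem can fail for $p$-harmonic functions \cite{W}.

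We solve this problem in $\R^d$, for every $p$, when the potential tends to a positive constant at an integrable rate.

Let $d\ge2$ and $1<p<\infty$, and write $\Delta_pu=\nabla\cdot(|\nabla u|^{p-2}\nabla u)$. For $V\in L^\infty(\R^d)$ we consider the equation
\begin{equation}\label{E}
-\Delta_pu+(p-1)Vu^{p-1}=0
\end{equation}
and its energy functional
$$Q_V(\varphi):=\int_{\R^d}\big(|\nabla\varphi|^p+(p-1)V|\varphi|^p\big)\dd x .$$
Solutions are understood in the weak sense, and $\CC_V$ denotes the set of positive solutions in $\R^d$. The factor $p-1$ is chosen so that $e^{x\cdot\theta}\in\CC_1$ for every $\theta$ in the unit sphere $S$.

\begin{definition}
The potential $V$ is of \emph{short range} if $|V(x)-1|\le\omega(|x|)$ a.e.\ for some nonincreasing integrable function $\omega:[0,\infty)\to(0,\infty)$.
\end{definition}

For example, $V=1+O(|x|^{-1-\eps})$ is of short range. A dilation reduces any positive limit at infinity to the limit $1$. No smallness, sign or smoothness condition is imposed on bounded sets.

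\begin{definition}
The functional $Q_V$ is \emph{subcritical} if there is a continuous $\beta>0$ such that $Q_V(\varphi)\ge\int\beta|\varphi|^p\dd x$ for all $\varphi\in C_0^\infty(\R^d)$. It is \emph{critical} if it is nonnegative on $C_0^\infty(\R^d)$ and not subcritical.
\end{definition}

Let $\MM$ be the set of nonzero finite positive Borel measures on $S$, with the topology of weak convergence. Put
$$\kappa:=\frac{p(p-1)}2,\qquad Z_\mu(x):=\int_Se^{\kappa x\cdot\eta}\dd\mu(\eta),\qquad I(r):=\int_Se^{\kappa r\theta\cdot\eta}\dd\theta .$$
Here $\mathrm{d}\theta$ is the surface measure. The integral $I(r)$ does not depend on $\eta\in S$, and $I(r)\sim(2\pi/\kappa r)^{(d-1)/2}e^{\kappa r}$ as $r\to\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be of short range, and let $Q_V$ be subcritical.
\begin{itemize}
\item[(a)] For every $u\in\CC_V$, the measures $I(r)^{-1}u(r\theta)^\kappa\dd\theta$ converge weakly, as $r\to\infty$, to a measure $\tr u\in\MM$.
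\item[(b)] The map $\tr:\CC_V\to\MM$ is a bijection. It is a homeomorphism when $\CC_V$ carries the topology of locally uniform convergence.
\item[(c)] There is $C=C(d,p,V)$ such that, for $u\in\CC_V$ and $\mu=\tr u$,
$$C^{-1}Z_\mu\le u^\kappa\le CZ_\mu\quad\text{in }\R^d.$$
\item[(d)] For $u,v\in\CC_V$, we have $u\le v$ if and only if $\tr u\le\tr v$.
\end{itemize}
\end{theorem}

By \cite[Theorems 1.6 and 2.3]{PT}, equation \eqref{E} has a positive solution if and only if $Q_V\ge0$, and in the critical case this solution is unique up to a constant factor. Thus the classification is complete: for a short-range potential, $\CC_V$ is empty, a single ray, or a copy of $\MM$.

For $p=2$ we have $\kappa=1$, and Theorem~\ref{main} belongs to the linear theory cited above. For $p\ne2$ it is, to our knowledge, new even when $V\equiv1$. The closest results on this equation concern gradient bounds for positive eigenfunctions \cite{SW} and the decay of radial solutions \cite{LZ}. Lewis and Nystr\"om \cite{LN} identified the $p$-Martin boundary of convex and of $C^1$ domains, without a representation of general solutions. The closest result in method is that of Monneau, Roquejoffre and Roussier-Michon \cite{MRR}. They used logarithms of Laplace transforms of measures as barriers for travelling graphs of forced mean curvature flow, and obtained graphs with $O(1)$ asymptotics for special classes of measures.

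The proof has two parts. For $V\equiv1$ we compare $\log u$ with $\kappa^{-1}\log Z_\mu$ by doubling the variables, in the manner of Ishii and Lions \cite{IL}. The penalizing function is asymptotic to $|x-y|$ and exceeds it by about $1/|x-y|$. This small excess absorbs the difference between the two equations. We then pass to a general $V$ by means of Picone's identity and of barriers that are functions of the solution itself.

The paper is arranged as follows. Section~\ref{s:pre} contains preliminaries and a comparison lemma. The constant potential is treated in Section~\ref{s:const}, and Theorem~\ref{main} is proved in Section~\ref{s:proof}. In Section~\ref{s:martin} we solve the Dirichlet problem at infinity and identify the Martin boundary. Section~\ref{s:open} lists some remaining questions.

\section{Positive solutions and comparison}\label{s:pre}

From now on all potentials are of short range. In particular, $V\ge1/2$ outside a ball. Constants $C,c,C_\eps$ are positive and may change from line to line. We use the following standard facts.

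\medskip\noindent
(i) Positive solutions satisfy Harnack's inequality and local $C^{1,\alpha}$ estimates \cite{D,Se,T}. Hence there is $\Lambda=\Lambda(d,p,\|V\|_\infty)\ge1$ such that
\begin{equation}\label{grad}
|\nabla u(x)|\le\Lambda u(x)
\end{equation}
whenever $u$ is a positive solution in $B_{1/2}(x)$. Moreover, let $u_j$ be positive solutions in balls $B_{R_j}$ with $R_j\to\infty$, and let $u_j(0)$ be bounded away from $0$ and $\infty$. Then a subsequence converges in $C^1_{\rm loc}$ to an element of $\CC_V$.

\medskip\noindent
(ii) In a bounded open set where $V\ge0$, the weak comparison principle holds. In such a set, a positive supersolution remains a supersolution when a positive constant is added to it.

\medskip\noindent
(iii) If $Q_V$ is subcritical and $f>0$ is Lipschitz on $\overline{B_R}$, then \eqref{E} has a positive solution in $B_R$ that is continuous on $\overline{B_R}$ and equals $f$ on $\partial B_R$. Indeed, $Q_V(\varphi)\ge c\|\varphi\|_p^p$ on $W_0^{1,p}(B_R)$. Since $V$ is bounded, it follows that $Q_V(\varphi)\ge c\|\varphi\|_{W^{1,p}}^p$ there. So the energy has a minimizer in $f+W_0^{1,p}(B_R)$, and we take its absolute value.

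\medskip
For positive $C^1$ functions $u$ and $v$, Picone's identity \cite{AH} reads
\begin{align*}
L(u,v)&:=|\nabla u|^p-|\nabla v|^{p-2}\nabla v\cdot\nabla\big(u^pv^{1-p}\big)\\
&\phantom{:}=u^p\big(|a|^p-|b|^p-p|b|^{p-2}b\cdot(a-b)\big),
\end{align*}
where $a=\nabla\log u$ and $b=\nabla\log v$. By strict convexity, $L(u,v)\ge0$, with equality only where $a=b$.

\begin{lemma}\label{growth}
Let $Q_V$ be subcritical. Then every $u\in\CC_V$ is unbounded. Moreover, for every $K$ there is $R$ such that each positive solution $u$ in $B_R$ satisfies $\sup_{B_R}u>Ku(0)$.
\end{lemma}

\begin{proof}
Suppose that $u\in\CC_V$ is bounded. Testing \eqref{E} with $u\zeta$, where $\zeta=e^{-\sigma|x|}$, and using \eqref{grad}, we get
\begin{equation}\label{cacc}
\Big|\int\big(|\nabla u|^p+(p-1)Vu^p\big)\zeta\dd x\Big|\le\sigma\Lambda^{p-1}\int u^p\zeta\dd x .
\end{equation}
Since $V\ge1/2$ outside a ball, $\int u^p\zeta\dd x$ stays bounded as $\sigma\to0$. Hence $u\in W^{1,p}(\R^d)$, and \eqref{cacc} gives $Q_V(u)=0$. But the inequality $Q_V(\varphi)\ge\int\beta|\varphi|^p\dd x$ extends to $W^{1,p}(\R^d)$ by density and Fatou's lemma. This is a contradiction. The second assertion follows from the first and (i).
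\end{proof}

The next lemma uses the test functions of D\'{\i}az and Sa\'a \cite{DS}. It needs no strong comparison principle.

\begin{lemma}\label{picone}
Let $u,v\in\CC_V$, with $v$ unbounded. Suppose that for every $\eps>0$ there is $C_\eps$ such that $u\le(1+\eps)v+C_\eps$. Then $u\le v$.
\end{lemma}

\begin{proof}
Fix $t>1$ and let $D=\{u>tv\}$. By the hypothesis, $u$ and $v$ are bounded on $D$. For $\delta,\sigma>0$ put
$$\bar v=tv+\delta,\qquad\psi=(u^p-\bar v^p)_+,\qquad\zeta=e^{-\sigma|x|},\qquad q=1-(tv/\bar v)^{p-1}.$$
Test the equation for $u$ with $\zeta\psi u^{1-p}$ and the equation for $tv$ with $\zeta\psi\bar v^{1-p}$. This is legitimate, because $u,v$ and their gradients are bounded on $D$. Subtracting, and noting that $|\nabla\log u|,|\nabla\log\bar v|\le\Lambda$, we obtain
$$\int_{\{u>\bar v\}}\big(L(u,\bar v)+L(\bar v,u)\big)\zeta\dd x\le\int\big(2\sigma\Lambda^{p-1}-(p-1)Vq\big)\psi\zeta\dd x .$$
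Let $B$ be a ball outside which $V\ge1/2$. For fixed $\delta$, the function $q$ has a positive lower bound on $D$. So for small $\sigma$ the integrand on the right is nonpositive outside $B$. Letting $\sigma\to0$, we find
$$\int_{\{u>\bar v\}}L(u,\bar v)\dd x\le C\int_Bq\,u^p\dd x .$$
The right hand side tends to $0$ with $\delta$. By Fatou's lemma, $L(u,tv)=0$ in $D$, so $u/v$ is constant on each component of $D$. Such a component is then closed. Hence $D$ is empty or $D=\R^d$, and the latter is impossible since $v$ is unbounded. Now let $t\downarrow1$.
\end{proof}

\section{The constant potential}\label{s:const}

A positive function $u$ solves \eqref{E} with $V\equiv1$ if and only if $w=\log u$ solves
\begin{equation}\label{N}
\Delta_pw+(p-1)|\nabla w|^p=p-1 .
\end{equation}
We compare this with the equation
\begin{equation}\label{L}
\Delta w+\kappa|\nabla w|^2=\kappa ,
\end{equation}
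which says that $Z=e^{\kappa w}$ solves $\Delta Z=\kappa^2Z$. By \cite{CL,K}, the positive solutions of $\Delta Z=\kappa^2Z$ in $\R^d$ are precisely the functions $Z_\mu$ with $\mu\in\MM$. So the entire solutions of \eqref{L} are the functions
$$W_\mu:=\kappa^{-1}\log Z_\mu,\qquad\mu\in\MM .$$

Both \eqref{N} and \eqref{L} are invariant under translations and under addition of constants. Both are solved by $a+x\cdot\theta$ for $a\in\R$ and $\theta\in S$. For both, the Dirichlet problem in a ball is solvable for Lipschitz data, the comparison principle holds, and locally bounded families of solutions are precompact in $C^1_{\rm loc}$.

Near a point where $\nabla w\ne0$, a solution of either equation is smooth. With $s=|\nabla w|$ and $\nu=\nabla w/s$, the equation takes the form
\begin{equation}\label{nondiv}
\Delta w+(\alpha-1)D^2w\,\nu\cdot\nu=h(s),
\end{equation}
where
\begin{align*}
\alpha&=p-1,& h(s)&=(p-1)(s^{2-p}-s^2)&&\text{for \eqref{N}},\\
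\alpha&=1,& h(s)&=\kappa(1-s^2)&&\text{for \eqref{L}}.
\end{align*}
In both cases $h>0$ on $(0,1)$ and
\begin{equation}\label{tangent}
h(1)=0,\qquad h'(1)=-2\kappa .
\end{equation}
This agreement to first order is what determines $\kappa$.

We begin with a sharp gradient bound; compare \cite{SW}.

\begin{lemma}\label{lip}
Every entire solution of \eqref{N} or \eqref{L} is $1$-Lipschitz.
\end{lemma}

\begin{proof}
For $W_\mu$ this is clear. Let $w$ solve \eqref{N}. The number $\lambda=\sup|\nabla w|$ is finite by \eqref{grad}, and positive since constants are not solutions. Replacing $w$ by a limit of normalized translates, we may assume that $|\nabla w|\le\lambda$ and $\nabla w(0)=\lambda e$ with $e\in S$. Differentiating \eqref{nondiv}, we see that near $0$ the function $\partial_ew$ solves a linear elliptic equation without zero order term. It is maximal at $0$, so $\partial_ew=\lambda$ near $0$. Hence $\nabla w=\lambda e$ there, and \eqref{N} gives $\lambda=1$.
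\end{proof}

Next we introduce the penalizing function. Let $p'=p/(p-1)$ and $m=1+p'$. For $r\ge0$, $\rho>0$ and $z\in\R^d$ set
$$k(r):=r+\int_r^\infty\big(1-(1+t^{-2})^{-m/2}\big)\dd t,\qquad k_\rho(z):=\rho\,k(|z|/\rho).$$
Then $k'(r)=(1+r^{-2})^{-m/2}\in(0,1)$ for $r>0$. The difference $k_\rho(z)-|z|$ is positive and bounded, and tends to $0$ as $|z|\to\infty$. Furthermore,
\begin{equation}\label{kest}
\begin{aligned}
k'(r)&\asymp r^m,& 0<k''(r)&\le Cr^{m-1}&&\text{on bounded intervals},\\
1-k'(r)&\asymp r^{-2},& 0<k''(r)&\le Cr^{-3}&&\text{for }r\ge1 .
\end{aligned}
\end{equation}

The following lemma is the core of the paper.

\begin{lemma}\label{key}
There is $\rho_0=\rho_0(d,p)$ with the following property. Let $w$ solve \eqref{N} or \eqref{L} near $x_0$, and let $\tilde w$ solve \eqref{N} or \eqref{L} near $y_0$. Assume that $\rho\ge\rho_0$, or that $\rho>0$ and the two equations are the same. Then $(x_0,y_0)$ is not a local maximum point of
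$$w(x)-\tilde w(y)-k_\rho(x-y).$$
\end{lemma}

\begin{proof}
Suppose that it is.

\medskip\noindent{\bf Step 1.} We show that $x_0\ne y_0$. Otherwise $\nabla w(x_0)=0$ and
\begin{equation}\label{flat}
w(x)\le w(x_0)+O(|x-x_0|^{m+1}).
\end{equation}
If $w$ solves \eqref{L}, then $\Delta w(x_0)=\kappa>0$, which contradicts \eqref{flat} as $m+1>2$. If $w$ solves \eqref{N}, then $\Delta_pw\ge(p-1)/2$ near $x_0$. For a suitable $c>0$ we have $\Delta_p(c|x-x_0|^{p'})=(p-1)/2$. By comparison,
$$\max_{\partial B_r(x_0)}w\ge w(x_0)+cr^{p'}$$
for small $r$. This contradicts \eqref{flat} as $m+1>p'$.

\medskip\noindent{\bf Step 2.} Put $r=|x_0-y_0|/\rho$, $s=k'(r)\in(0,1)$ and $\nu=(x_0-y_0)/|x_0-y_0|$. Then $\nabla w(x_0)=\nabla\tilde w(y_0)=s\nu\neq0$. So both functions are smooth near these points and satisfy \eqref{nondiv}, with data $(\alpha,h)$ and $(\tilde\alpha,\tilde h)$ respectively. At the maximum,
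$$D^2w(x_0)a\cdot a-D^2\tilde w(y_0)b\cdot b\le D^2k_\rho(x_0-y_0)(a-b)\cdot(a-b)$$
for all $a,b\in\R^d$. The Hessian of $k_\rho$ has the eigenvalue $k''(r)/\rho$ in the direction $\nu$, and $k'(r)/(\rho r)$ on $\nu^\perp$.

Let $0\le t\le1$, and let $e_1,\dots,e_{d-1}$ be an orthonormal basis of $\nu^\perp$. Add the inequalities for the pairs $(a,b)=(e_i,te_i)$ and $(a,b)=(\sqrt\alpha\,\nu,t\sqrt{\tilde\alpha}\,\nu)$. By \eqref{nondiv}, the result is
\begin{equation}\label{star}
h(s)-t^2\tilde h(s)\le\frac1\rho\Big[(d-1)(1-t)^2\frac{k'(r)}r+\big(\sqrt\alpha-t\sqrt{\tilde\alpha}\big)^2k''(r)\Big].
\end{equation}

\medskip\noindent{\bf Step 3.} If the equations are the same, then \eqref{star} gives $(1-t^2)h(s)=O((1-t)^2)$ as $t\uparrow1$. This is impossible, since $h(s)>0$.

In general, \eqref{tangent} and \eqref{kest} show that for $r\ge1$,
$$\tilde h(s)\ge cr^{-2},\qquad|h(s)-\tilde h(s)|\le Cr^{-4}.$$
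Take $t=1-1/r$, so that $1-t^2\ge1/r$. The left hand side of \eqref{star} is then at least $cr^{-3}-Cr^{-4}$. This is at least $\frac c2r^{-3}$ if $r\ge r_1$, for a suitable $r_1=r_1(p)\ge1$. The right hand side is at most $Cr^{-3}/\rho$. Hence $\rho\le C$ if $r\ge r_1$.

If $r\le r_1$, take $t=0$. The left hand side is at least $c\min\{1,r^{m(2-p)}\}$, and the right hand side is at most $Cr^{m-1}/\rho$. Since $m>1$ and $m(p-1)>1$,
$$\rho\le C\max\{r^{m-1},r^{m(p-1)-1}\}\le C .$$
Thus $\rho$ is bounded by a constant depending only on $d$ and $p$. We take $\rho_0$ larger than this constant.
\end{proof}

\begin{proposition}\label{transfer}
Let $w$ be an entire solution of one of the equations \eqref{N}, \eqref{L}. Then the other equation has an entire solution $\tilde w$ such that
\begin{equation}\label{assoc}
|\tilde w(x)-w(y)|\le k_{\rho_0}(x-y)\qquad\forall x,y\in\R^d .
\end{equation}
\end{proposition}

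\begin{proof}
Let $w_R$ solve the other equation in $B_R$, with $w_R=w$ on $\partial B_R$. We claim that
$$\Psi_\pm(x,y):=\pm\big(w_R(x)-w(y)\big)-k_{\rho_0}(x-y)\le0\quad\text{on }\overline{B_R}\times\R^d .$$
Suppose that $\sup\Psi_+>0$, and let $(x_j,y_j)$ be a maximizing sequence. By Lemma~\ref{lip}, $\Psi_+<0$ when $x\in\partial B_R$. By Lemma~\ref{key}, $\Psi_+$ has no maximum with $x\in B_R$. Therefore $|y_j|\to\infty$.

The functions $\ell_j(x)=w(y_j)+|x-y_j|$ satisfy $\ell_j\ge w$, and for large $j$,
$$0<\Psi_+(x_j,y_j)\le w_R(x_j)-\ell_j(x_j).$$
So they are locally bounded, and a subsequence converges locally uniformly to a function $\ell(x)=a+x\cdot\theta$ with $\theta\in S$. This function solves both equations, and $\ell\ge w=w_R$ on $\partial B_R$. Hence $\ell\ge w_R$ in $B_R$. It follows that $\sup\Psi_+\le0$, a contradiction.

For $\Psi_-$ we argue in the same way, using $\ell_j(x)=w(y_j)-|x-y_j|\le w(x)$ and the fact that $k_{\rho_0}$ is even. This proves the claim.

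In particular, $|w_R-w|\le k_{\rho_0}(0)$ in $B_R$. A subsequence of $\{w_R\}$ therefore converges, as $R\to\infty$, to an entire solution satisfying \eqref{assoc}.
\end{proof}

We call $u\in\CC_1$ and $\mu\in\MM$ \emph{associated} if
$$|\log u(x)-W_\mu(y)|\le k_{\rho_0}(x-y)\qquad\forall x,y\in\R^d .$$
By Proposition~\ref{transfer}, every $u\in\CC_1$ is associated with some $\mu\in\MM$, and every $\mu\in\MM$ with some $u\in\CC_1$.

\begin{lemma}\label{order}
Let $u,\tilde u\in\CC_1$ be associated with $\mu,\tilde\mu$ respectively. If $\mu\le\tilde\mu$, then $u\le\tilde u$.
\end{lemma}

\begin{proof}
Let $w=\log u$ and $\tilde w=\log\tilde u$. Using $W_\mu\le W_{\tilde\mu}$ at the midpoint of $x$ and $y$, we get
$$w(x)-\tilde w(y)\le2k_{\rho_0}\big((x-y)/2\big)=k_{2\rho_0}(x-y).$$
Suppose that $w(x_*)>\tilde w(x_*)$ at some point, and choose $\rho>0$ so small that $k_\rho(0)<w(x_*)-\tilde w(x_*)$. Then
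$$\Psi(x,y):=w(x)-\tilde w(y)-k_\rho(x-y)\le k_{2\rho_0}(x-y)-|x-y| .$$
The right hand side is bounded and tends to $0$ as $|x-y|\to\infty$. So $0<\sup\Psi<\infty$, and $x_j-y_j$ is bounded along a maximizing sequence $(x_j,y_j)$.

The functions $w(x_j+\cdot)-w(x_j)$ and $\tilde w(x_j+\cdot)-w(x_j)$ are locally bounded, uniformly in $j$. Along a subsequence they converge to entire solutions of \eqref{N} for which the corresponding supremum is attained. This contradicts Lemma~\ref{key}.
\end{proof}

For $x\ne0$ put
$$Y_\mu(x):=\int_S\Big(1-\frac{x}{|x|}\cdot\eta\Big)e^{\kappa x\cdot\eta}\dd\mu(\eta).$$

\begin{lemma}\label{asym}
Let $u\in\CC_1$ and $\mu\in\MM$ be associated. Then for every $\eps>0$,
$$C^{-1}Z_\mu\le u^\kappa\le CZ_\mu,\qquad|u^\kappa-Z_\mu|\le\eps Z_\mu+C_\eps Y_\mu ,$$
with constants independent of $u$ and $\mu$.
\end{lemma}

\begin{proof}
The first estimate is the case $x=y$ of the definition. Fix $x\ne0$, let $e=x/|x|$, and let $\pi$ be the probability measure $Z_\mu(x)^{-1}e^{\kappa x\cdot\eta}\dd\mu(\eta)$. Put
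$$\gamma:=\int_S(1-e\cdot\eta)\dd\pi=Y_\mu(x)/Z_\mu(x).$$
For $R>0$,
$$W_\mu(x\pm Re)-W_\mu(x)\mp R=\kappa^{-1}\log\int_Se^{\mp\kappa R(1-e\cdot\eta)}\dd\pi .$$
With the upper signs this is at least $-R\gamma$, by Jensen's inequality. With the lower signs it is at most $Re^{2\kappa R}\gamma$, since $e^a\le1+ae^a$ for $a\ge0$. Now use the definition of association with $y=x\pm Re$. It gives
$$|\log u(x)-W_\mu(x)|\le\big(k_{\rho_0}(Re)-R\big)+Re^{2\kappa R}\gamma .$$
The first term is as small as we wish if $R$ is large. Since $\log u-W_\mu$ is uniformly bounded, the second estimate follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We first construct barriers by composing a solution with a function of one variable. The same device is used to produce Hardy weights in \cite{DP}.

\begin{lemma}\label{barrier}
Let $V_1,V_2$ be of short range, and let $\Lambda\ge1$. There are $R_0$, with $V_1,V_2\ge1/2$ outside $B_{R_0}$, and functions $\Gamma_\pm$ on $(0,\infty)$ satisfying
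$$C^{-1}t\le\Gamma_-(t)\le t\le\Gamma_+(t)\le Ct,\qquad\lim_{t\to\infty}\Gamma_\pm(t)/t=1,$$
with the following property. Let $u$ be a positive solution for $V_1$ in an open set $\Omega\subset\{|x|>R_0\}$, with $|\log u(x)|\le\Lambda|x|$ in $\Omega$. Then $\Gamma_+(u)$ is a supersolution and $\Gamma_-(u)$ is a subsolution for $V_2$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\omega$ serve for both potentials. Choose $A=A(p)$ so that
$$1-(1-\tau)^{p-1}\ge4\tau/A,\qquad(1+\tau)^{p-1}-1\ge4\tau/A\qquad(0\le\tau\le1/2).$$
Choose $R_0\ge2$ with $\omega(R_0)\le\min\{1/2,1/(16A)\}$, and define on $\R$
$$b(s):=\omega\big(\max\{R_0,|s|/\Lambda\}\big),\qquad\tau:=2A\,b*e^{-|\cdot|/2}.$$
Then $\tau$ is $C^1$ and integrable, $\tau\le1/2$, and $|\tau'|\le\tau/2$. Every $s$ is an endpoint of a unit interval on which $b\ge b(s)$, so $\tau\ge Ab$. Put
$$G_\pm(s):=s\pm\int_s^\infty\tau(t)\dd t,\qquad\Gamma_\pm(e^s):=e^{G_\pm(s)} .$$
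The stated bounds and limits for $\Gamma_\pm$ are clear.

The function $w=\log u$ solves $\Delta_pw+(p-1)|\nabla w|^p=(p-1)V_1$. For $G=G_\pm$ the chain rule gives, in the weak sense,
$$\frac{\Delta_pG(w)}{p-1}+|\nabla G(w)|^p=(G')^{p-1}V_1+(G')^{p-2}|\nabla w|^p\big(G''+(G')^2-G'\big).$$
Here $G_\pm'=1\mp\tau$, and the last factor equals $\mp\big(\tau'+\tau(1\mp\tau)\big)$. It is nonpositive for $G_+$ and nonnegative for $G_-$. Finally, in $\Omega$ we have $\tau(w(x))\ge A\omega(|x|)$ and $V_1\ge1/2$. Hence
$$(1-\tau)^{p-1}V_1\le V_1-2\omega\le V_2\le V_1+2\omega\le(1+\tau)^{p-1}V_1 ,$$
and the lemma follows.
\end{proof}

\begin{proposition}\label{pert}
Let $Q_{V_1}$ and $Q_{V_2}$ be subcritical. For every $u_1\in\CC_{V_1}$ there is $u_2\in\CC_{V_2}$ such that, for every $\eps>0$,
\begin{equation}\label{close}
C^{-1}u_1\le u_2\le Cu_1,\qquad|u_2-u_1|\le\eps u_1+C_\eps u_1(0).
\end{equation}
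The constants do not depend on $u_1$.
\end{proposition}

\begin{proof}
We may assume that $u_1(0)=1$. Then $|\log u_1(x)|\le\Lambda|x|$ by \eqref{grad}. Take $R_0$ and $\Gamma_\pm$ from Lemma~\ref{barrier}, and put $U_\pm=\Gamma_\pm(u_1)$ and $M=e^{\Lambda R_0}$. For large $R$, let $v_R$ be a positive solution for $V_2$ in $B_R$ with $v_R=u_1$ on $\partial B_R$. By Harnack's inequality, there is $H$ such that
$$H^{-1}v_R(0)\le v_R\le Hv_R(0)\quad\text{on }\overline{B_{R_0}}.$$
We have
\begin{equation}\label{additive}
U_--M\le v_R\le U_++Hv_R(0)\quad\text{in }B_R .
\end{equation}
Indeed, this is evident on $\overline{B_{R_0}}$ and on $\partial B_R$, and it follows in the remaining annulus from (ii).

We claim that $C^{-1}\le v_R(0)\le C$ for large $R$. Apply Lemma~\ref{growth} to $V_2$ with $K=2H$. It gives a point $x_1$, in a fixed ball, where $v_R(x_1)>2Hv_R(0)$. By \eqref{additive}, $Hv_R(0)\le U_+(x_1)\le C$. Next, Lemma~\ref{growth} applied to $V_1$ gives a point $x_2$, in a fixed ball, where $U_-(x_2)\ge M+1$. Then $v_R(x_2)\ge1$ by \eqref{additive}, and Harnack's inequality completes the proof of the claim.

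Thus $v_R$ and $U_\pm$ are all comparable to $1$ on $\overline{B_{R_0}}$. A second comparison in the annulus yields $C^{-1}U_-\le v_R\le CU_+$ in $B_R$. Let $u_2$ be a limit of a subsequence as $R\to\infty$. The first estimate in \eqref{close} is now clear. The second follows from \eqref{additive}, because $|\Gamma_\pm(t)-t|\le\eps t+C_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $Q_1$ is subcritical. Consider triples $(u,u_0,\mu)\in\CC_V\times\CC_1\times\MM$ in which $u_0$ and $\mu$ are associated and, for every $\eps>0$,
\begin{equation}\label{triple}
C^{-1}u_0\le u\le Cu_0,\qquad|u-u_0|\le\eps u_0+C_\eps u_0(0).
\end{equation}
By Propositions~\ref{transfer} and~\ref{pert}, the constants can be fixed so that every $u\in\CC_V$ and every $\mu\in\MM$ occurs in such a triple.

For any triple, Lemma~\ref{asym} and \eqref{triple} give
\begin{equation}\label{two}
C^{-1}Z_\mu\le u^\kappa\le CZ_\mu .
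\end{equation}
In particular, $u_0(0)^\kappa$ and $u(0)^\kappa$ are comparable to $\mu(S)$. By \eqref{triple}, the ratio $u/u_0$ is close to $1$ wherever $u_0/u_0(0)$ is large, and elsewhere both functions are bounded by a multiple of $u_0(0)$. Combining this with Lemma~\ref{asym}, we obtain, for every $\eps>0$,
\begin{equation}\label{point}
|u^\kappa-Z_\mu|\le\eps Z_\mu+C_\eps\big(Y_\mu+\mu(S)\big).
\end{equation}

As $r\to\infty$, the kernel $I(r)^{-1}e^{\kappa r\theta\cdot\eta}$ is an approximate identity on $S$. In particular,
$$J(r):=\int_S(1-\theta\cdot\eta)e^{\kappa r\theta\cdot\eta}\dd\theta=o(I(r)).$$
By Fubini's theorem, the integrals of $Z_\mu(r\theta)$ and $Y_\mu(r\theta)$ over $S$ are $I(r)\mu(S)$ and $J(r)\mu(S)$. Hence \eqref{point} shows that for every $\phi\in C(S)$,
\begin{equation}\label{unif}
\Big|\frac1{I(r)}\int_S\phi(\theta)u(r\theta)^\kappa\dd\theta-\int_S\phi\dd\mu\Big|\le o(1)\,\mu(S),
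\end{equation}
where $o(1)\to0$ as $r\to\infty$, uniformly over all triples. Thus $\tr u$ exists and equals $\mu$. This proves (a), (c) and the surjectivity in (b).

If $u\le v$, then clearly $\tr u\le\tr v$. Conversely, let $(u,u_0,\mu)$ and $(v,v_0,\tilde\mu)$ be triples with $\mu\le\tilde\mu$. Lemma~\ref{order} gives $u_0\le v_0$. By \eqref{triple}, for every $\eps>0$ we then have $u\le(1+\eps)v+C'_\eps$, with a constant that may depend on $u$ and $v$. Lemmas~\ref{growth} and~\ref{picone} give $u\le v$. This proves (d), and with it the injectivity in (b).

Finally, \eqref{unif} shows that on each set $\{u(0)\le K\}$ the map $u\mapsto\int\phi\dd(\tr u)$ is a uniform limit of continuous maps. So $\tr$ is continuous. If $\tr u_j\to\tr u$, then $u_j(0)$ is bounded away from $0$ and $\infty$ by (c). Hence $\{u_j\}$ is precompact in $\CC_V$. Each limit point has trace $\tr u$, and so equals $u$.
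\end{proof}

\section{The Martin boundary}\label{s:martin}

In this section $Q_V$ is subcritical. We start with the Dirichlet problem at infinity.

\begin{corollary}
For every continuous $g\ge0$ on $S$, $g\not\equiv0$, there is exactly one $u\in\CC_V$ such that
$$\lim_{r\to\infty}r^{\frac{d-1}{p(p-1)}}e^{-r}u(r\theta)=g(\theta)\quad\text{uniformly on }S .$$
\end{corollary}

\begin{proof}
Any such solution has the trace $\mu=c_0g^\kappa\dd\theta$, where $c_0=(\kappa/2\pi)^{(d-1)/2}$. This gives uniqueness. For this $\mu$ we have $Z_\mu(r\theta)/I(r)\to c_0g(\theta)^\kappa$ uniformly, and $Y_\mu(r\theta)\le CJ(r)$. By \eqref{point}, the solution with trace $\mu$ has the required limit.
\end{proof}

Parts (b), (c) and (d) of Theorem~\ref{main} also give a superposition principle.

\begin{corollary}
For $u,v\in\CC_V$ there is a unique $u\oplus v\in\CC_V$ with trace $\tr u+\tr v$. The operation $\oplus$ is commutative, associative and continuous, and
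$$\max\{u,v\}\le u\oplus v\le C(u+v)$$
with $C=C(d,p,V)$.
\end{corollary}

\begin{definition}
A solution $u\in\CC_V$ is \emph{minimal} if every $v\in\CC_V$ with $v\le u$ is a constant multiple of $u$. For $\theta\in S$, we write $u_\theta$ for the solution with $u_\theta(0)=1$ whose trace is a multiple of the Dirac mass $\delta_\theta$.
\end{definition}

Since $\tr(tu)=t^\kappa\tr u$, the solution $u_\theta$ exists and is unique. If $V\equiv1$, then $u_\theta(x)=e^{x\cdot\theta}$. Part (b) below applies in particular to normalized Green functions, and identifies the Martin boundary with $S$.

\begin{theorem}
{\rm(a)} The minimal solutions are exactly the positive multiples of the solutions $u_\theta$, $\theta\in S$.

{\rm(b)} Let $|y_j|\to\infty$ and $y_j/|y_j|\to\theta$. Let $v_j$ be a positive solution of \eqref{E} in $\R^d\setminus\{y_j\}$ that tends to $0$ at infinity, with $v_j(0)=1$. Then $v_j\to u_\theta$ locally uniformly.
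\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{main}(b),(d). We prove (b).

\medskip\noindent{\bf Step 1.} Minimize the energy with $V\equiv1$ in $\{|x|>1/2\}$ among $W^{1,p}$ functions with boundary value $1$. The minimizer is unique, hence of the form $g(|x|)$. It is positive and tends to $0$ at infinity. Since $r^{d-1}|g'|^{p-2}g'$ is increasing, $g$ is decreasing. Put
$$g_j(x):=g(|x-y_j|)/g(|y_j|).$$
By \eqref{grad}, $|\log g_j(x)|\le\Lambda|x|$ when $|x-y_j|\ge1$.

Any limit point of $\{\log g_j\}$ is an entire solution of \eqref{N} of the form $w(x\cdot\theta)$, with $w(0)=0$ and $0\le w'\le1$. The function $q=(w')^{p-1}$ solves $q'=(p-1)(1-q^{p'})$ on $\R$. If $q(t_0)<1$, then $q'\ge c>0$ on $(-\infty,t_0)$, which is incompatible with $q\ge0$. So $q\equiv1$, and $g_j\to e^{x\cdot\theta}$ locally uniformly.

\medskip\noindent{\bf Step 2.} Apply Lemma~\ref{barrier} with $V_1\equiv1$ and $V_2=V$. For large $j$ put
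$$U^j_\pm=\Gamma_\pm(g_j),\qquad\Sigma_j=\partial B_1(y_j),\qquad\Omega_j=\{|x|>R_0,\ |x-y_j|>1\}.$$
The functions $v_j$ and $U^j_\pm$ vanish at infinity, so the comparison principle applies to them in $\Omega_j$. With $a_j=\min_{\Sigma_j}v_j/U_-^j$ and $M=e^{\Lambda R_0}$, it gives
$$a_j(U_-^j-M)\le v_j\quad\text{in }\Omega_j .$$
By Step 1, there is a fixed point $x_1$ on the ray through $\theta$ with $U_-^j(x_1)\ge M+1$ for all large $j$. Hence $a_j\le v_j(x_1)\le C$.

The function $U_-^j$ is constant on $\Sigma_j$. So Harnack's inequality gives $v_j\le CU_+^j$ on $\Sigma_j$, and it gives the same bound on $\partial B_{R_0}$. By comparison, $v_j\le CU_+^j\le Cg_j$ in $\Omega_j$.

Thus every limit point $u\in\CC_V$ of $\{v_j\}$ satisfies $u\le Ce^{x\cdot\theta}$ outside $B_{R_0}$. It follows that $\tr u\le C\delta_\theta$. As $u(0)=1$, we conclude that $u=u_\theta$.
\end{proof}

\section{Open problems}\label{s:open}

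Our argument uses the integrability of $\omega$ in Lemma~\ref{barrier}, and the rotation invariance of $\Delta_p$ in Lemma~\ref{key}. It does not answer the following questions.

\begin{problem}
Describe $\CC_V$ when $V\to1$ at a nonintegrable rate. Is there still a trace, once $I(r)$ is replaced by a factor that depends on $V$ and on the direction?
\end{problem}

\begin{problem}
Does a representation by measures hold for periodic potentials, or when $|\nabla\varphi|$ in $Q_V$ is replaced by a smooth, uniformly convex norm of $\nabla\varphi$?
\end{problem}

\begin{problem}
Are the positive $p$-harmonic functions in the slab $(0,1)\times\R^d$ that vanish on its boundary parametrized by $\MM$ in a similar way?
\end{problem}

\end{document}
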